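\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ot}{\otimes}

\title{Quantized Lax Equations from a Single Covariance Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The factorization theorem of Jur\v co and Schlieker for Lax equations on
quantum groups is given a simpler proof. Both the Lax form and the
factorization follow by substitution in one identity, the quantum
counterpart of the covariance of the gradient of a central function.
\end{abstract}

\section{Introduction}

Many classical integrable systems are solved by splitting a one-parameter
subgroup of a Lie group into two factors. The method is due to Kostant
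\cite{K}, Adler \cite{Ad} and Symes \cite{Sy}, and it was carried over to
Poisson--Lie groups by Semenov-Tian-Shansky \cite{STS}; a survey is
\cite{RS}. The classical theorem has a direct proof, whose main ingredient
is that the gradient of a central function is covariant under conjugation.

In the quantum inverse scattering method, Lax pairs are built from the
R-matrix \cite{KBI,Ma}. Jur\v co and Schlieker \cite{JS} proved that the
resulting equations on a quantum group \cite{Dr} are again solved by
factorization. They gave two proofs, one by reduction from the Heisenberg
double and a direct one in their Appendix 1. Jur\v co and Schupp extended
the first to twisted equations \cite{JP1} and the second to face algebras
\cite{JP2}. The direct proof is the simplest one known to us. It derives
the Lax form from the RTT relation. It then shows that two elements $m_+$
and $m_-$ commute, by a separate calculation in four tensor factors which
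combines the RTT relation with the Yang--Baxter equation. Finally, to make
the factorization problem well posed, \cite{JS} identifies the underlying
algebra with a bicrossproduct, leaving out the details.

In this paper one identity, (\ref{cov}) below, takes the place of both
calculations. It is the partial trace of the defining relation of the
R-matrix. One substitution in it gives the Lax form, a second gives the
commutativity of $m_\pm$, and a third gives the theory for chains.
Uniqueness of the factorization takes a few lines. The RTT calculus, the
Yang--Baxter equation and the bicrossproduct are not used. We start from
the same axioms as \cite{JS}, whose direct proof is already brief; the gain
is in the number of separate steps and structures needed.

The formulas for the two factors, and the reduction of the theorem to
commutativity statements, are taken from \cite{JS}. Identity (\ref{cov}) is
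a form of the known relation between Lax operators at neighbouring sites of
a chain (\cite[Proposition 5]{JS}, \cite[Section 2]{DF}). Our contribution
is to deduce the factorization from it (Lemma \ref{central}) and to give an
elementary proof of uniqueness (Lemma \ref{unique}), modelled on the
classical one. Lemma \ref{central} is an algebraic version of a familiar
picture: on an annulus, a loop lying above all other strands slides past
them (see \cite{MS} for such diagrams).

Section 2 sets up the dynamical system, proves the identity and obtains the
Lax form. Section 3 contains the commutativity lemma. Section 4 solves the
Lax equation and states the main theorem. Section 5 treats chains. The
Appendix, which the proof does not use, supplies a decomposition asserted
in \cite{JS}.

We work over $\mathbb C$. Exponentials are formal power series in the time
$t$; in finite dimension they converge for all $t$. The proofs of the
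theorems put no restriction on the dimension. When the R-matrix exists only
in a completed tensor product, the formulas are to be read in that
completion, as in \cite{JS}.

\section{Lax pairs on a quantum group}

Let $U$ be a quasi-triangular Hopf algebra with universal R-matrix $R$, and
let $F=U^*$. We write $\Delta(x)=x_{(1)}\ot x_{(2)}$ and suppress all
summation signs. Let $\rho$ be either of the elements
$$\rho^+=R,\qquad \rho^-=R_{21}^{-1}.$$
Then $\rho$ is invertible, $(\varepsilon\ot\id)\rho=1$, and
\begin{gather}
\rho\,\Delta(x)=\Delta^{\op}(x)\,\rho,\label{qt}\\
(\Delta\ot\id)\rho=\rho_{13}\rho_{23},\qquad
(\id\ot\Delta)\rho=\rho_{13}\rho_{12}.\label{hex}
\end{gather}
For $R$ these are the axioms. For $R_{21}^{-1}$ they follow by taking
inverses and permuting the tensor factors. We write $\rho=a\ot b$, and
$a'\ot b'$ for a second copy of $\rho$.

We regard $U\ot F$ as the space of linear maps from $U$ to $U$, the element
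$u\ot f$ being the map $x\mapsto f(x)u$. The value of $X\in U\ot F$ at $x$
is denoted by $X[x]$. The product and the universal T-matrix are then
$$(XY)[x]=X[x_{(1)}]\,Y[x_{(2)}],\qquad T[x]=x.$$

Let $U_\pm$ be the ranges of the maps $R_\pm(f)=(f\ot\id)\rho^\pm$, and
define $\cR_\pm:F\to U_\pm\ot F$ by
$\cR_\pm(f)=R_\pm(f_{(1)})\ot f_{(2)}$, that is,
\begin{equation}
\cR_\pm(f)[x]=(f\ot\id)\big(\rho^\pm(x\ot1)\big)=f(ax)\,b.\label{R}
\end{equation}
These are unital algebra homomorphisms, because the first relation in
(\ref{hex}) gives
$f(ax_{(1)})f'(a'x_{(2)})\,bb'=(ff')(ax)\,b$.

The Hamiltonian is any co-commutative $h\in F$. In other words,
$$h(xy)=h(yx)\qquad\mbox{for all } x,y\in U.$$
We also write $h$ for $1\ot h$. The Heisenberg equation $i\dot X=[h,X]$ has
the solution $X(t)=e^{-ith}Xe^{ith}$, and a symbol without a time argument
denotes the initial value. Put
$$m_\pm=\cR_\pm(h),\qquad M^\pm=h-m_\pm,\qquad M=M^+-M^-=m_--m_+.$$
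In T-matrix notation $M^\pm=\langle h\ot\id,(1-\rho^\pm_{12})T_1\rangle$,
as in \cite{JS}. The evolution acts on $F$ only, so the same formula
expresses $M^\pm(t)$ through $T(t)$.

We call $X\in U\ot F$ \emph{covariant} if
\begin{equation}
X[x_{(1)}y]\,x_{(2)}=x_{(1)}\,X[y\,x_{(2)}]
\qquad\mbox{for all } x,y\in U.\label{cov}
\end{equation}
For group-like $x$ this reads $X[xy]=x\,X[yx]\,x^{-1}$, which is the
transformation law of the classical gradient.

\begin{lemma}\label{covariant}
The elements $m_+$ and $m_-$ are covariant.
\end{lemma}

\noindent{\em Proof.} Multiply (\ref{qt}) on the right by $y\ot1$ and apply
$h\ot\id$:
$$h(a\,x_{(1)}y)\,b\,x_{(2)}=x_{(1)}\,h(x_{(2)}\,a\,y)\,b.$$
Since $h(x_{(2)}ay)=h(ayx_{(2)})$, this is (\ref{cov}) for $X=m_\pm$.
\hfill$\Box$\medskip

For $y=1$ the identity says that $m_\pm T=Tm_\pm$. Hence $[h,T]=[M^\pm,T]$,
and conjugation by $e^{-ith}$ gives the Lax form.

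\begin{proposition}\label{laxform}
The elements $m_\pm$ commute with $T$, and the Heisenberg equation for $T$
is the Lax equation
\begin{equation}
i\dot T(t)=[M^\pm(t),T(t)].\label{lax}
\end{equation}
\end{proposition}

\section{Commutation with covariant elements}

The second substitution in (\ref{cov}) puts a leg of the R-matrix in place
of $x$.

\begin{lemma}\label{central}
The elements $m_+$ and $m_-$ commute with every covariant $X$. In
particular, $m_+m_-=m_-m_+$.
\end{lemma}

\noindent{\em Proof.} Fix $z\in U$ and put $w\ot y=\Delta(z)\rho^{-1}$. By
(\ref{qt}),
\begin{equation}
aw\ot by=z_{(2)}\ot z_{(1)},\qquad
wa'\ot yb'=z_{(1)}\ot z_{(2)}.\label{wy}
\end{equation}
Take $x=b$ in (\ref{cov}), multiply by $h(aw)=h(wa)$, and sum. As
$a\ot b_{(1)}\ot b_{(2)}=a'a\ot b\ot b'$ by (\ref{hex}), the result is
$$h(a'aw)\,X[by]\,b'=h(wa'a)\,b\,X[yb'].$$
By (\ref{wy}) the left side is
$X[z_{(1)}]\,h(a'z_{(2)})\,b'=(Xm_\pm)[z]$, and the right side is
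$h(z_{(1)}a)\,b\,X[z_{(2)}]=(m_\pm X)[z]$. For the last assertion take
$X=m_\mp$, which is covariant by Lemma \ref{covariant}. \hfill$\Box$

\section{Solution by factorization}

We now know that $T$, $m_+$ and $m_-$ commute with one another. Following
\cite{JS}, define
\begin{equation}
g(t)=e^{-itM},\qquad g_+(t)=e^{-ith}e^{itm_+},\qquad
g_-(t)=e^{-itm_-}e^{ith}.\label{g}
\end{equation}
The factors $g_\pm(t)$ lie in $U_\pm\ot F$, since
$e^{\pm itm_\pm}=\cR_\pm(e^{\pm ith})$. Because $m_+$ commutes with $m_-$,
\begin{equation}
g_-(t)g_+(t)=e^{-itm_-}e^{itm_+}=g(t).\label{fac}
\end{equation}
Because $m_\pm$ commute with $T$,
\begin{equation}
g_+(t)\,T\,g_+(t)^{-1}=g_-(t)^{-1}\,T\,g_-(t)=e^{-ith}Te^{ith}=T(t),
\label{sol}
\end{equation}
and this solves (\ref{lax}) by Proposition \ref{laxform}. Differentiating
(\ref{g}), we get
\begin{equation}
\begin{aligned}
i\dot g_+&=e^{-ith}(h-m_+)e^{itm_+}=M^+(t)\,g_+,\\
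i\dot g_-&=-e^{-itm_-}(h-m_-)e^{ith}=-g_-\,M^-(t).
\end{aligned}\label{ode}
\end{equation}
These linear equations determine all Taylor coefficients of $g_\pm$
recursively from $g_\pm(0)=1$.

It remains to see that (\ref{fac}) solves a well-posed problem. We use the
formulation of \cite[Appendix 2]{JS}. If $\alpha\in U\ot F$ can be written
as $\alpha=\cR_-(u^{-1})\cR_+(u)$ with an invertible $u\in F$, then the pair
\begin{equation}
\alpha_-=\cR_-(u^{-1})\,(1\ot u),\qquad
\alpha_+=(1\ot u^{-1})\,\cR_+(u)\label{prob}
\end{equation}
is called a solution of the \emph{factorization problem} for $\alpha$. For
$\alpha=g(t)$, the choice $u=e^{ith}$ gives exactly $g_\pm(t)$.

Recall that $U$ is \emph{factorizable} if the tensor $R_{21}R$ is
non-degenerate, that is, if pairing either of its legs with $F$ is a
bijection from $F$ to $U$ \cite{RSTS}. We need only that the map
$I(f)=(\id\ot f)(R_{21}R)=(f\ot\id)(RR_{21})$ is injective.

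\begin{lemma}\label{unique}
If $U$ is factorizable, the factorization problem for any $\alpha$ has at
most one solution.
\end{lemma}

\noindent{\em Proof.} Suppose that
$\cR_-(u^{-1})\cR_+(u)=\cR_-(v^{-1})\cR_+(v)$. Then $f=vu^{-1}$ satisfies
$\cR_+(f)=\cR_-(f)$. By (\ref{R}),
$$(f\ot\id)(RZ)=(f\ot\id)(R_{21}^{-1}Z)$$
for $Z=x\ot1$. Multiplying on the right by elements of $U$, we obtain this
for all $Z\in U\ot U$. For $Z=R_{21}$ it reads
$I(f)=f(1)1=I(f(1)\varepsilon)$. Hence $f$ is a scalar (a scalar series, if
it depends on $t$), and a scalar factor in $u$ cancels in (\ref{prob}).
\hfill$\Box$\medskip

This completes the proof of all the assertions of \cite[Theorem 1]{JS},
which we now collect.

\begin{theorem}\label{main}
Let $U$ be any quasi-triangular Hopf algebra, $F$ its dual, and $h\in F$
any co-commutative element. Then $g(t)=\exp(-itM(0))$ factorizes as
$$g(t)=g_-(t)g_+(t),\qquad g_\pm(t)\in U_\pm\ot F,$$
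where
\begin{align*}
g_+(t)&=\exp(-it(1\ot h))\,\exp\big(-it(M^+(0)-1\ot h)\big),\\
g_-(t)&=\exp\big(-it(1\ot h-M^-(0))\big)\,\exp(it(1\ot h)).
\end{align*}
These factors are the only solutions of $i\dot g_+=M^+g_+$ and
$i\dot g_-=-g_-M^-$ with $g_\pm(0)=1$. The element
$$T(t)=g_+(t)T(0)g_+(t)^{-1}=g_-(t)^{-1}T(0)g_-(t)$$
solves the quantum Lax equation (\ref{lax}). If $U$ is factorizable, the
pair $g_\pm(t)$ is the unique solution of the factorization problem for
$g(t)$.
\end{theorem}

\section{Quantum chains}

The version for chains \cite[Proposition 5 and Theorem 2]{JS} needs no
further calculation with R-matrices. Consider $N$ sites, numbered modulo
$N$, and regard $U\ot F^{\ot N}$ as the convolution algebra of linear maps
from $U^{\ot N}$ to $U$. The copy of $T$ at site $n$ is
$$L^n[x^1\ot\dots\ot x^N]=x^n\prod_{k\ne n}\varepsilon(x^k).$$
Put $\psi^n=L^1\cdots L^{n-1}$. For $X\in U\ot F$ define
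$$X^{(n)}[x^1\ot\dots\ot x^N]=X[x^n\cdots x^Nx^1\cdots x^{n-1}].$$
Since $\Delta$ is multiplicative, $X\mapsto X^{(n)}$ is an algebra
homomorphism. It sends $T$ to the monodromy matrix
$L^n\cdots L^NL^1\cdots L^{n-1}$. By co-commutativity, the image $\cH$ of
$h$ does not depend on $n$. We take $\cH$ as the Hamiltonian of the chain.

\begin{theorem}
The Heisenberg equations of the chain are the Lax equations
$$i\dot L^n=M^{\pm(n)}L^n-L^nM^{\pm(n+1)},$$
and their solution is
$$L^n(t)=g_+^{(n)}(t)\,L^n(0)\,g_+^{(n+1)}(t)^{-1}
=g_-^{(n)}(t)^{-1}\,L^n(0)\,g_-^{(n+1)}(t).$$
The elements $g_\pm^{(n)}(t)\in U_\pm\ot F^{\ot N}$ satisfy
$$g_-^{(n)}(t)\,g_+^{(n)}(t)=\psi^n(0)^{-1}\exp(-itM^{(1)}(0))\,\psi^n(0).$$
They are the only solutions of the linear equations (\ref{ode}), with
$M^{\pm(n)}$ in place of $M^\pm$, that equal $1$ at $t=0$.
\end{theorem}

\noindent{\em Proof.} Take $x=x^n$ and $y=x^{n+1}\cdots x^Nx^1\cdots x^{n-1}$
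in (\ref{cov}). This gives
$$m_\pm^{(n)}L^n=L^n\,m_\pm^{(n+1)}.$$
As $M^{\pm(n)}=\cH-m_\pm^{(n)}$, the Lax equations follow. The same
relation holds for the exponentials of $m_\pm$, which gives the formula for
$L^n(t)$ as in (\ref{sol}). Iterating it, we get
$M^{(1)}\psi^n=\psi^nM^{(n)}$. The remaining equalities are now the images
of (\ref{fac}) and (\ref{ode}) under $X\mapsto X^{(n)}$, and uniqueness
follows from the recursion for the Taylor coefficients. \hfill$\Box$

\section*{Appendix: Decomposition of $U\ot F$}

In \cite[Appendix 2]{JS} the uniqueness in Lemma \ref{unique} is based on
the following statement. Our argument avoids it, and we include a proof
only for completeness. Here $R$ lies in the algebraic tensor product, so a
factorizable $U$ is finite-dimensional.

\begin{proposition}
If $U$ is factorizable, then $\mu(f\ot f')=\cR_-(f)\cR_+(f')$ defines a
linear isomorphism from $F\ot F$ to $U\ot F$.
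\end{proposition}

\noindent{\em Proof.} The dimensions agree, so it suffices to show that
$\mu(\varphi)=0$ implies $\varphi=0$. Put $C=R_{32}R_{23}$. By (\ref{hex})
we have $\rho^-_{13}\rho^+_{23}=(\Delta\ot\id)(\rho^-)\,C$, and by
(\ref{qt}) the element $C$ commutes with $x_{(1)}\ot x_{(2)}\ot x_{(3)}$.
Using (\ref{qt}) once more, we find for all $x,y\in U$
$$0=y\,(\mu(\varphi)T)[x]
=(\varphi\ot\id)\Big((\Delta\ot\id)\big((1\ot y)\Delta^{\op}(x)\rho^-\big)
\,C\Big).$$
The elements $(1\ot y)\Delta^{\op}(x)\rho^-$ span $U\ot U$, because
$\rho^-$ is invertible and $x\ot1=(1\ot Sx_{(1)})\Delta^{\op}(x_{(2)})$.
Hence $(\varphi\ot\id)\big((\Delta(x)\ot1)\,C\big)=0$ for every $x$. By the
non-degeneracy of $R_{21}R$, the functional $\varphi$ vanishes on all
elements $\Delta(x)(1\ot y)$. These also span $U\ot U$, because
$x\ot1=\Delta(x_{(1)})(1\ot Sx_{(2)})$. \hfill$\Box$

\begin{thebibliography}{99}
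\bibitem{K} B. Kostant, The solution to a generalized Toda lattice and
representation theory, Adv. Math. 34 (1979) 195.
\bibitem{Ad} M. Adler, On a trace functional for formal pseudo-differential
operators and the symplectic structure of the Korteweg--de Vries type
equations, Invent. Math. 50 (1979) 219.
\bibitem{Sy} W. Symes, Systems of Toda type, inverse spectral problems, and
representation theory, Invent. Math. 59 (1980) 13.
\bibitem{STS} M. A. Semenov-Tian-Shansky, Dressing transformations and
Poisson group actions, Publ. RIMS 21 (1985) 1237.
\bibitem{RS} A. G. Reyman and M. A. Semenov-Tian-Shansky, Group-theoretical
methods in the theory of finite-dimensional integrable systems, in
Dynamical Systems VII, Encyclopaedia of Mathematical Sciences 16, Springer.
\bibitem{KBI} V. E. Korepin, N. M. Bogoliubov and A. G. Izergin, Quantum
Inverse Scattering Method and Correlation Functions, Cambridge University
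Press, 1993.
\bibitem{Ma} J.-M. Maillet, Lax equations and quantum groups, Phys. Lett. B
245 (1990) 480.
\bibitem{JS} B. Jur\v co and M. Schlieker, Quantized Lax equations and
their solutions, Comm. Math. Phys. 185 (1997) 397; q-alg/9508001.
\bibitem{Dr} V. G. Drinfeld, Quantum groups, Proceedings of the
International Congress of Mathematicians, Berkeley, 1986, 798.
\bibitem{JP1} B. Jur\v co and P. Schupp, Twisted quantum Lax equations,
Int. J. Mod. Phys. A 12 (1997) 5735; solv-int/9701011.
\bibitem{JP2} B. Jur\v co and P. Schupp, AKS scheme for face and
Calogero--Moser--Sutherland type models, J. Math. Phys. 39 (1998) 3577;
solv-int/9710006.
\bibitem{DF} A. Doikou and I. Findlay, The quantum auxiliary linear problem
\& Darboux--B\"acklund transformations, arXiv:1706.06052.
\bibitem{MS} Y. Mousaaid and A. Savage, Affinization of monoidal
categories, arXiv:2010.13598.
\bibitem{RSTS} N. Yu. Reshetikhin and M. A. Semenov-Tian-Shansky, Quantum
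R-matrices and factorization problems, J. Geom. Phys. 5 (1988) 533.
\end{thebibliography}

\end{document}
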